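\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Sig}{\mathfrak{S}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\st}{st}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Dellac configurations as words]{Dellac configurations as words:
short proofs of two bijections of Bigeni}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bigeni (\textit{Electron. J. Combin., 21(2):P2.32, 2014}) proved that Dellac
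configurations are in statistic-preserving bijection with normalized Dumont
permutations and with Dellac histories, which explains two theorems of Feigin
on the $q$-extended normalized median Genocchi numbers. We give short proofs of
both results by reading a configuration as a word and cutting the word in half.
The first result follows because the Han--Zeng statistic is a constant minus an
inversion number. The second follows because the Dellac condition is an
entrywise bound on the inversion tables of the two halves.
\end{abstract}

\maketitle

\section{Introduction}

The median Genocchi numbers $(H_{2n+1})_{n\ge0}=(1,2,8,56,608,\ldots)$ and
their normalized versions $h_n=H_{2n+1}/2^n$ count the two families of objects
defined below. We write $[n]=\{1,\ldots,n\}$, and $\Sig_n$ for the symmetric
group on $[n]$. For a word $w$ of integers, $\inv(w)$ is the number of pairs
$i<i'$ with $w_i>w_{i'}$.

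\begin{definition}
The set $\D_n$ of \textit{Dumont permutations} consists of the
$\sigma\in\Sig_{2n}$ with $\sigma(2i)<2i$ and $\sigma(2i-1)>2i-1$ for every
$i\in[n]$. Such a permutation is \textit{normalized} if, for every
$j\in[n-1]$,
\begin{equation}\label{normalized}
\sigma^{-1}(2j)\equiv\sigma^{-1}(2j+1)\pmod 2
\quad\Longleftrightarrow\quad
\sigma^{-1}(2j)>\sigma^{-1}(2j+1).
\end{equation}
The normalized ones form the set $\D_n'$.
\end{definition}

\begin{definition}
Take a grid with $n$ columns, numbered from the left, and $2n$ rows, numbered
from the bottom. A \textit{Dellac configuration} places one dot in each row and
two in each column, so that a dot in column $j$ and row $i$ satisfies
$j\le i\le n+j$. These configurations form the set $DC(n)$. For $C\in DC(n)$,
$\inv(C)$ is the number of pairs of dots of which one lies strictly above and
strictly to the left of the other.
\end{definition}

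One has $|\D_{n+1}|=H_{2n+1}$ and $|DC(n)|=h_n$ (see \cite{DR,Feigin1}), and
each family leads to a $q$-analog. Han and Zeng \cite{HZ1,HZ2} studied the
polynomials given by $C_1(x,q)=1$ and
$$C_{n+1}(x,q)=(1+qx)\,\frac{(1+qx)\,C_n(1+qx,q)-x\,C_n(x,q)}{1+qx-x},$$
and the \textit{$q$-extended normalized median Genocchi numbers}
$\bar c_n(q)=C_n(1,q)/(1+q)^{n-1}$. For $\sigma\in\Sig_{2n}$, put
$\sigma^e=\sigma(2)\sigma(4)\ldots\sigma(2n)$,
$\sigma^o=\sigma(1)\sigma(3)\ldots\sigma(2n-1)$, and
\begin{equation}\label{defst}
\st(\sigma)=n^2-\sum_{i=1}^n\sigma(2i)-\inv(\sigma^e)-\inv(\sigma^o).
\end{equation}

\begin{theorem}[Han and Zeng]\label{thmHZ}
For $n\ge1$, $C_n(1,q)=\sum_{\sigma\in\D_n}q^{\st(\sigma)}$.
\end{theorem}

Feigin \cite{Feigin1,Feigin2} found that the polynomial
$$\tilde h_n(q)=\sum_{C\in DC(n)}q^{\binom n2-\inv(C)}$$
lists the even Betti numbers of the degenerate flag variety in reverse order,
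and used this geometry to obtain the next two statements.

\begin{theorem}[Feigin]\label{thmCF}
Let $\lambda_{2p-1}=\dfrac{(1-q^p)(1-q^{p+1})}{(1-q)(1-q^2)}$ and
$\lambda_{2p}=q\lambda_{2p-1}$ for $p\ge1$. Then
\begin{equation}\label{CF}
\sum_{n\ge0}\tilde h_n(q)\,t^n=
\cfrac{1}{1-\cfrac{\lambda_1t}{1-\cfrac{\lambda_2t}{1-\cdots}}}.
\end{equation}
\end{theorem}

\begin{corollary}[Feigin]\label{corFeigin}
For $n\ge0$, $\tilde h_n(q)=\bar c_{n+1}(q)$.
\end{corollary}

Bigeni \cite{Bigeni} explained both statements by bijections, in the two
theorems restated below as Theorems \ref{thmDumont} and \ref{thmHistory}. For
the first, he connects all configurations by local switches and follows $\st$
through each switch, starting from an extremal configuration. Shigechi
\cite{Shigechi} extended this theorem to a three-parameter family, again
working with switches and an extremal configuration. For the second, Bigeni
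checks case by case that his map produces a history, then inverts it by two
insertion algorithms, each with its own induction hypothesis.

Our purpose is to prove both theorems, for the same two maps, without these
steps. Two observations replace them.
\begin{enumerate}
\item The sum in \eqref{defst} counts, up to a constant, the inversions between
$\sigma^e$ and $\sigma^o$. Hence $\st(\sigma)$ is a constant minus
$\inv(\sigma^e\sigma^o)$ (Lemma \ref{lemst}).
\item When a configuration is read as a word, the condition $j\le i\le n+j$
just bounds each entry in the inversion tables of its two halves
(Lemma \ref{lembound}). Bijectivity is then inherited from inversion tables.
\end{enumerate}

The other ingredients are known. Merging pairs of consecutive values of a
permutation to get a Dellac configuration appears in \cite{Feigin1,Bigeni} and
in the work of Fang and Fourier \cite{FF}. Encodings by labelled Motzkin paths
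go back to Fran\c{c}on and Viennot \cite{FV} and to Foata and Zeilberger
\cite{FZ}, and the Motzkin paths used here already index the terms of Feigin's
computation (see Remark \ref{remCFR}). Inversion tables, the area of a Dyck
path and the doubling of Motzkin steps are classical.

We treat Dumont permutations in \S\ref{sec:dumont} and Dellac histories in
\S\ref{sec:histories}. The proofs of the two bijection theorems quote no
outside result. Theorem \ref{thmHZ} and Flajolet's formula serve only to deduce
Corollary \ref{corFeigin} and Theorem \ref{thmCF} from them.

\section{Dellac configurations and Dumont permutations}\label{sec:dumont}

\subsection{Preliminaries}

Throughout, a \textit{letter} of a word means one occurrence. For words $u$ and
$v$, let $\inv(u,v)$ count the pairs made of a letter of $u$ and a smaller
letter of $v$, so that
\begin{equation}\label{concat}
\inv(uv)=\inv(u)+\inv(v)+\inv(u,v).
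\end{equation}

The \textit{word} of $C\in DC(n)$ is $w=w_1\ldots w_{2n}$, where $w_i$ is the
column of the dot in row $i$. Clearly $\inv(C)=\inv(w)$. Write $w=ab$, where
$a$ and $b$ have length $n$. The words so obtained, which we call
\textit{Dellac words}, are the rearrangements $ab$ of $1122\ldots nn$ such that
\begin{equation}\label{dellac}
a_i\le i\le b_i\qquad\text{for all }i\in[n].
\end{equation}

\begin{lemma}\label{lemst}
For $\sigma\in\Sig_{2n}$, we have
$\st(\sigma)=\binom n2-\inv(\sigma^e\sigma^o)$.
\end{lemma}

\begin{proof}
If $v$ is the $r$-th smallest letter of $\sigma^e$, then exactly $v-r$ letters
of $\sigma^o$ are smaller than $v$. Thus
$\inv(\sigma^e,\sigma^o)=\sum_i\sigma(2i)-\binom{n+1}2$. Now use
\eqref{concat} and $n^2-\binom{n+1}2=\binom n2$.
\end{proof}

\subsection{The first bijection}

\begin{theorem}[Bigeni]\label{thmDumont}
There is a bijection $\phi:DC(n)\to\D_{n+1}'$ with
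$$\st(\phi(C))=\binom n2-\inv(C)\qquad\text{for all }C\in DC(n).$$
\end{theorem}

\begin{proof}
For $\sigma\in\Sig_{2n+2}$, the Dumont inequalities at the positions $2$ and
$2n+1$ say that $\sigma(2)=1$ and $\sigma(2n+1)=2n+2$, that is,
$$\sigma^e\sigma^o=1\,u_1\ldots u_{2n}\,(2n+2)$$
for a rearrangement $u$ of $2,3,\ldots,2n+1$. Since $u_i=\sigma(2i+2)$ and
$u_{n+i}=\sigma(2i-1)$ for $i\in[n]$, the other inequalities read
$u_i\le2i+1$ and $u_{n+i}\ge2i$. This is exactly Condition \eqref{dellac} for
the word $w$ defined by $w_i=\lfloor u_i/2\rfloor$.

So an element $\sigma$ of $\D_{n+1}$ amounts to a configuration $C$, with word
$w$, together with a choice, for each $j\in[n]$, of the order in which $2j$ and
$2j+1$ replace the two letters $j$. Call $j$ \textit{reversed} if $2j+1$ comes
first, and let $d$ be the number of reversed $j$. Then
$\inv(\sigma^e\sigma^o)=\inv(u)=\inv(w)+d$, and Lemma \ref{lemst} gives
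\begin{equation}\label{stall}
\st(\sigma)=\binom{n+1}2-\inv(C)-d=\binom n2-\inv(C)+(n-d).
\end{equation}

Let $\phi(C)$ be the permutation in which every $j$ is reversed. It remains to
see that \eqref{normalized} holds at $j$ if and only if $j$ is reversed. Put
$p=\sigma^{-1}(2j)$ and $p'=\sigma^{-1}(2j+1)$. If $p$ and $p'$ have the same
parity, both values lie in $\sigma^e$ or both in $\sigma^o$, so $j$ is reversed
if and only if $p>p'$. Otherwise, $j$ is reversed if and only if $p'$ is the
even one. By the Dumont inequalities the even one is greater than $2j$ and the
odd one is at most $2j$, so this means $p<p'$. Both cases agree with
\eqref{normalized}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corFeigin}]
By \eqref{stall}, the $2^n$ permutations attached to $C$ contribute
$(1+q)^nq^{\binom n2-\inv(C)}$ to $\sum_{\sigma\in\D_{n+1}}q^{\st(\sigma)}$.
Theorem \ref{thmHZ} therefore gives $C_{n+1}(1,q)=(1+q)^n\tilde h_n(q)$.
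\end{proof}

In particular $\bar c_{n+1}(q)=\sum_{\sigma\in\D_{n+1}'}q^{\st(\sigma)}$.

\section{Dellac histories}\label{sec:histories}

\subsection{Dyck paths and their weights}

A \textit{Dyck path} of length $2n$ is a sequence of $n$ up steps $U$ and $n$
down steps $D$ which starts at height $0$ and never reaches a negative height.
Give weight $\mu_\ell$ to each down step starting at height $\ell$, and weight
a path by the product over its down steps. Flajolet's formula \cite{Flajolet}
states that the generating function of all Dyck paths, with $t$ marking half
the length, is then the continued fraction in \eqref{CF} with $\mu_\ell$ in
place of $\lambda_\ell$.

For a Dyck path $\gamma$, let $\inv(\gamma)$ count the pairs made of a down
step and a later up step. We need the usual formula for the area.

\begin{lemma}\label{lemarea}
If the down steps of $\gamma$ start at heights $\ell_1,\ldots,\ell_n$, then
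$$\sum_{r=1}^n(\ell_r-1)=\binom n2-\inv(\gamma).$$
\end{lemma}

\begin{proof}
The $r$-th down step has $\ell_r+r-1$ up steps before it, hence
$(n-r)-(\ell_r-1)$ after it. Sum over $r$.
\end{proof}

\subsection{Histories and the second bijection}

\begin{definition}[Bigeni]\label{defhistory}
Cut a Dyck path of length $2n$ into $n$ consecutive \textit{blocks} of two
steps. A \textit{Dellac history} is such a path with a pair $(x,y)$ of
nonnegative integers on each down step. In a block starting at height $2k$,
the pairs are restricted and weighted as follows.
$$\begin{array}{lll}
\toprule
\text{down step}&\text{condition}&\text{weight}\\
\midrule
\text{in a block }DU& k\ge x>y& q^{2k-x-y}\\
\text{in a block }UD& x\le y\le k& q^{2k-x-y}\\
\text{first of a block }DD& k-1\ge x\ge y& q^{2k-1-x-y}\\
\text{second of a block }DD& x\le y\le k-1& q^{2k-2-x-y}\\
\bottomrule
\end{array}$$
The weight $\omega$ of a history is the product over its down steps. The
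histories of length $2n$ form the set $DH(n)$.
\end{definition}

Equivalently, a down step starting at height $\ell$ has weight
$q^{\ell-1-x-y}$, with an extra factor $q$ if its block is $DU$.

\begin{theorem}[Bigeni]\label{thmHistory}
There is a bijection $\Phi:DC(n)\to DH(n)$ with
$$\omega(\Phi(C))=q^{\binom n2-\inv(C)}\qquad\text{for all }C\in DC(n).$$
\end{theorem}

Before proving this, we recall how it yields the continued fraction.

\begin{proof}[Proof of Theorem \ref{thmCF}]
For $p\ge1$, let
$$S_p=\sum_{0\le x\le y\le p-1}q^{2p-2-x-y}=\sum_{0\le x\le y\le p-1}q^{x+y}.$$
Splitting the pairs $(x,y)\in\{0,\ldots,p-1\}\times\{0,\ldots,p\}$ according to
whether $x\ge y$ or $x<y$ gives $(1+q)S_p=(1-q^p)(1-q^{p+1})/(1-q)^2$. So
$S_p=\lambda_{2p-1}$.

On a fixed Dyck path, the pairs of a history are chosen independently. For a
down step from height $2p-1$ (second or fourth line of the table), their
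weights add up to $S_p$. For a down step from height $2p$ (third line, or first
line after the shift $x\mapsto x-1$), they add up to $qS_p=\lambda_{2p}$.
Theorem \ref{thmHistory} and Flajolet's formula now give \eqref{CF}.
\end{proof}

\subsection{Proof of Theorem \ref{thmHistory}}

\subsubsection{\textbf{Inversion tables}}

Let $ab$ be a rearrangement of $1122\ldots nn$, with $a$ and $b$ of length $n$.
Suppose that $j$ occurs $m_j$ times in $a$, and put
$$k_j=m_1+\cdots+m_j-j\qquad(0\le j\le n).$$
Then $k_0=k_n=0$ and $k_j-k_{j-1}=m_j-1\in\{-1,0,1\}$. The word $a$ has
$j-1+k_{j-1}$ letters smaller than $j$. It has $n-j-k_j$ letters larger than
$j$, so $b$ has $n-j+k_j$ letters larger than $j$.

The \textit{code} of a letter of $a$ is the number of smaller letters of $a$ to
its right. The \textit{code} of a letter of $b$ is the number of larger letters
of $b$ to its left. Let $x_j$ and $y_j$ be the codes of the first and second
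letter $j$ of $ab$. Then
\begin{equation}\label{sumcodes}
\sum_{j=1}^n(x_j+y_j)=\inv(a)+\inv(b).
\end{equation}

\begin{lemma}\label{lembound}
The word $ab$ is a Dellac word if and only if, for every $j$, the letters $j$
of $a$ have code at most $k_{j-1}$ and the letters $j$ of $b$ have code at most
$k_j$.
\end{lemma}

\begin{proof}
A letter $j$ of $a$ has code at most $k_{j-1}$ if and only if at least $j-1$
smaller letters stand to its left. This forces its position to be at least $j$,
so the bounds imply $a_i\le i$ for all $i$. Conversely, if $a_i\le i$ for all
$i$, then $a_1,\ldots,a_{j-1}$ are $j-1$ smaller letters to the left of every
letter $j$.

Likewise, a letter $j$ of $b$ has code at most $k_j$ if and only if at least
$n-j$ larger letters stand to its right. This forces its position in $b$ to be
at most $j$. Conversely, if $b_i\ge i$ for all $i$, then $b_{j+1},\ldots,b_n$
are such letters.
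\end{proof}

\begin{definition}\label{defmotzkin}
A \textit{Motzkin path} of length $n$ is a sequence $k_0,\ldots,k_n$ of
nonnegative integers with $k_0=k_n=0$ and $|k_j-k_{j-1}|\le1$. It is
\textit{labelled} if its $j$-th step carries, for each $j$, a pair $(x_j,y_j)$
of nonnegative integers with
$$\begin{array}{lll}
k_{j-1}\ge x_j\ge y_j&\text{for a \textit{rise}}&(k_j=k_{j-1}+1),\\
x_j,\,y_j\le k_j&\text{for a \textit{level step}}&(k_j=k_{j-1}),\\
x_j\le y_j\le k_j&\text{for a \textit{fall}}&(k_j=k_{j-1}-1).
\end{array}$$
\end{definition}

\begin{proposition}\label{propmotzkin}
Sending $ab$ to the sequence $(k_j)$ and the pairs $(x_j,y_j)$ is a bijection
from Dellac words of length $2n$ to labelled Motzkin paths of length $n$.
\end{proposition}

\begin{proof}
In a Dellac word, $a_1,\ldots,a_j$ are at most $j$, so $k_j\ge0$ and $(k_j)$ is
a Motzkin path. Fix such a path; it determines the numbers $m_j$.

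Every word $a$ with these multiplicities is built, in a unique way, by
inserting its letters $1$, then its letters $2$, and so on. The code of a
letter $j$ tells which gap between the smaller letters receives it, and later
insertions do not change this code. So, independently for each $j$, the codes
of the $m_j$ letters $j$, read from left to right, form an arbitrary weakly
decreasing sequence in $\{0,\ldots,j-1+k_{j-1}\}$, and these sequences
determine $a$. Building $b$ from its largest letters down, the codes of its
$2-m_j$ letters $j$ form in the same way an arbitrary weakly increasing
sequence in $\{0,\ldots,n-j+k_j\}$.

By Lemma \ref{lembound}, Dellac words correspond to lowering these two upper
bounds to $k_{j-1}$ and $k_j$. For $m_j=2,1,0$, this gives the three lines of
Definition \ref{defmotzkin}.
\end{proof}

\subsubsection{\textbf{The map $\Phi$}}

In a Motzkin path, the rises from $k-1$ to $k$ and the falls from $k$ to $k-1$
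alternate, beginning with a rise and ending with a fall. Match each of these
falls with the last of these rises before it. Given a labelled Motzkin path,
replace its $j$-th step by a block:
$$\begin{array}{lll}
\toprule
j\text{-th step}&\text{block}&\text{pairs on the down steps}\\
\midrule
\text{rise}&UU&\\
\text{level step with }x_j>y_j&DU&(x_j,y_j)\\
\text{level step with }x_j\le y_j&UD&(x_j,y_j)\\
\text{fall matched with the }i\text{-th step}&DD&(x_i,y_i),\text{ then }(x_j,y_j)\\
\bottomrule
\end{array}$$
The $j$-th block goes from height $2k$, where $k=k_{j-1}$, to height $2k_j$. A
block $DU$ has $k\ge x_j>0$, so the result is a Dyck path. In the last line we
have $k_{i-1}=k_j=k-1$, so the inequalities of Definition \ref{defmotzkin}
become exactly those of Definition \ref{defhistory}. Conversely, a history
comes from exactly one labelled Motzkin path: halve its heights between blocks,
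and return each pair to its step.

Composing with Proposition \ref{propmotzkin}, we obtain a bijection
$\Phi:DC(n)\to DH(n)$.

\subsubsection{\textbf{The weight}}

Let $ab$ be the word of $C$, let $\gamma$ be the Dyck path of $\Phi(C)$, and
let $\delta$ be its number of blocks $DU$. The $j$-th block has $m_j$ up steps
and $2-m_j$ down steps, which are the numbers of letters $j$ in $a$ and in $b$.
Therefore
$$\inv(\gamma)=\delta+\sum_{i<j}(2-m_i)\,m_j=\delta+\inv(a,b).$$
Each pair $(x_j,y_j)$ is carried by exactly one down step. By Lemma
\ref{lemarea}, \eqref{sumcodes} and \eqref{concat}, the exponent of $q$ in
$\omega(\Phi(C))$ is thus
\begin{align*}
\sum_{r=1}^n(\ell_r-1)+\delta-\sum_{j=1}^n(x_j+y_j)
&=\binom n2-\inv(a,b)-\inv(a)-\inv(b)\\
&=\binom n2-\inv(C).
\end{align*}
Theorem \ref{thmHistory} is proved.\qed

\begin{example}
The Dellac word with $a=12312$ and $b=43545$ has $5$ inversions. Its Motzkin
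path is $0,1,2,2,1,0$, with pairs $(0,0)$, $(1,0)$, $(2,1)$, $(0,1)$, $(0,0)$.
Its history is the path $UU\,UU\,DU\,DD\,DD$, whose down steps carry $(2,1)$,
$(1,0)$, $(0,1)$, $(0,0)$, $(0,0)$. The weight is
$q\cdot q^2\cdot q\cdot q\cdot1=q^{\binom52-5}$.
\end{example}

\begin{remark}\label{remCFR}
The word $b$ has $j-1-k_{j-1}$ letters smaller than $j$, so
$\inv(a,b)=\sum_j m_j(j-1-k_{j-1})$. Summing over the labels in Proposition
\ref{propmotzkin} gives
$$\sum_{C\in DC(n)}q^{\inv(C)}=\sum_{(k_j)}\prod_{j=1}^n
q^{(j-1-k_{j-1})(1+k_j-k_{j-1})}
\binom{1+k_j}{k_{j-1}}_{\!q}\binom{1+k_{j-1}}{k_j}_{\!q},$$
where the sum runs over Motzkin paths and the factors are Gaussian binomial
coefficients. This is the formula that Cerulli Irelli, Feigin and Reineke
\cite{CFR} obtained from quiver Grassmannians, and on which the proof of
Theorem \ref{thmCF} in \cite{Feigin2} rests.
\end{remark}

Table \ref{table} lists both bijections for $n=3$.

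\begin{table}[ht]
$$\begin{array}{ccccc}
\toprule
\text{word of }C&\phi(C)&\text{path of }\Phi(C)&\text{pairs of }\Phi(C)&\omega(\Phi(C))\\
\midrule
112\,233&41736285&UU\,UD\,DD&(0,0),(0,0),(0,0)&q^3\\
121\,233&41736582&UU\,DU\,DD&(1,0),(0,0),(0,0)&q^2\\
112\,323&71436285&UU\,UD\,DD&(0,1),(0,0),(0,0)&q^2\\
121\,323&71436582&UU\,UD\,DD&(1,1),(0,0),(0,0)&q\\
113\,223&51436287&UU\,DD\,UD&(0,0),(0,0),(0,0)&q\\
122\,133&21736584&UD\,UU\,DD&(0,0),(0,0),(0,0)&q\\
123\,123&21436587&UD\,UD\,UD&(0,0),(0,0),(0,0)&1\\
\bottomrule
\end{array}$$
\caption{The maps $\phi$ and $\Phi$ on $DC(3)$.}\label{table}
\end{table}

\end{document}
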